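\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\de}{\mathrel{\mathop:}=}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\dif}[1]{\,\mathrm{d}#1}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of results on gaps between zeroes of $\zeta$]{A short proof of explicit and unconditional results on gaps between zeroes of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short unconditional proof that a positive proportion of the gaps between zeroes of the Riemann zeta-function exceed $1.001$ times the average spacing, and that a positive proportion are at most $0.999$ times it. Our bounds contain the main theorem of Simoni\v{c}, Trudgian and Turnage-Butterbaugh. The proof rests on the first absolute moment of a smoothed count of zeroes, and quotes only textbook results.
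\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\beta+\ie\gamma$ run through the nontrivial zeroes of the Riemann zeta-function $\zeta(s)$, with multiplicity, and list the positive ordinates as $\gamma_1\le\gamma_2\le\cdots$. The number of these up to $T$ satisfies
\begin{equation}\label{eq:N}
N(T)\sim\frac{T}{2\pi}\log T,\qquad N(T+1)-N(T)\ll\log T.
\end{equation}
As in \cite{CGGGH}, we describe the distribution of the gaps by
\[
D(\alpha,T)\de\frac{1}{N(T)}\#\left\{n\le N(T)\colon \gamma_{n+1}-\gamma_n\le\frac{2\pi\alpha}{\log T}\right\},
\]
and by its upper and lower limits $D^+(\alpha)$ and $D^-(\alpha)$ as $T\to\infty$. The extreme gaps are measured by
\[
\mu_0\de\liminf_{n\to\infty}\frac{\gamma_{n+1}-\gamma_n}{2\pi/\log\gamma_n},\qquad
\lambda_0\de\limsup_{n\to\infty}\frac{\gamma_{n+1}-\gamma_n}{2\pi/\log\gamma_n}.
\]

Selberg and Fujii observed that $D^+(\lambda)<1$ and $D^-(\mu)>0$ for some $\mu<1<\lambda$. Heath-Brown's proof of this \cite[Section 9.26]{Titchmarsh} was made explicit by Simoni\v{c}, Trudgian and Turnage-Butterbaugh \cite{STT}, with $\lambda-1$ roughly $10^{-10^{13}}$. Zhao \cite{Zhao}, following Tsang \cite{Tsang}, has since shown that
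\[
D^+(1+10^{-6})<1-7.5\cdot10^{-104},\qquad D^-(1-10^{-6})>4.5\cdot10^{-30}.
\]
Both explicit proofs need moments of $S(t+h)-S(t)$, where $\pi S(t)=\arg\zeta(\frac12+\ie t)$. These come from Selberg's approximate formula for $S(t)$ and Simoni\v{c}'s explicit zero density estimate \cite{Simonic}. Both proofs also need Korol\"{e}v's bound \cite{Korolev} for the mean square of the gaps. On the Riemann Hypothesis one can go much further: Wu \cite{Wu}, for instance, obtains $\lambda=1.6989$ and $\mu=0.6553$. For recent work on small gaps, where we claim no record, see Lamzouri \cite{Lamzouri} and the bound $\mu_0\le1/2$ of Durkan and Pearce-Crump \cite{DPC}.

Our purpose is to prove the following theorem without quoting any of this work.

\begin{theorem}\label{thm:main}
Let $c\de1/960$ and $0\le\varepsilon<c$. Then
\[
D^+(1+\varepsilon)\le1-\left(\frac{c-\varepsilon}{3}\right)^3
\quad\text{and}\quad
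D^-(1-\varepsilon)\ge c-\varepsilon.
\]
Consequently $\lambda_0\ge1+c$ and $\mu_0\le1-c$.
\end{theorem}

The case $\varepsilon=10^{-3}$ gives
\begin{equation}\label{eq:numbers}
D^+(1.001)<1-2\cdot10^{-15},\qquad D^-(0.999)>4\cdot10^{-5},
\end{equation}
and from this we recover \cite[Theorem 1]{STT} in full.

\begin{corollary}\label{cor:STT}
Let $c_0\de\pi e^{4.3}/\exp(e^{30.76})$ and $0\le\lambda<1+c_0$, and put
\[
c_1\de\frac{(1+c_0-\lambda)^2}{16e^{99.8}},\qquad
c_2\de\frac{(1-2c_1)\mu+2\lambda c_1-1}{2\mu},
\]
where $\mu>1-2c_0c_1/(1-2c_1)$. Then $D^+(\lambda)<1-c_1$ and $D^-(\mu)>c_2$. Moreover, $\lambda_0>1+c_0$ and $\mu_0<1-2c_0c_1/(1-2c_1)$.
\end{corollary}

Theorem \ref{thm:main} comes from a single estimate. For a fixed $\theta>0$ write
\[
N\de N(T),\quad L\de\log T,\quad h\de\frac{2\pi}{L},\quad \Delta\de\theta L,\quad
\|f\|\de\frac1T\int_0^T|f(t)|\dif t.
\]
We count the ordinates in a window of length $h$, and smooth this count with the Fej\'er kernel $K$, which is nonnegative on $\R$ and has integral $1$:
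\[
\nu(t)\de\#\left\{n\le N\colon|t-\gamma_n|\le\frac h2\right\},\qquad
K(u)\de\frac{1-\cos\Delta u}{\pi\Delta u^2},\qquad Y\de K*\nu.
\]

\begin{theorem}\label{thm:first}
Fix $0<\theta\le1/60$. For all sufficiently large $T$ we have
\[
\theta/8\le\|Y-1\|\le\theta.
\]
\end{theorem}

The lower bound shows that the gaps deviate from $h$ on average. The upper bound, with a smaller $\theta$, shows that a few very long gaps cannot account for this deviation, and so takes the place of Korol\"{e}v's theorem.

The explicit formula splits $Y-1$ into a sum over primes and a contribution from the zeroes off the critical line. This splitting, with the same kernel, underlies the work of Tsang \cite{Tsang} and Zhao \cite{Zhao}, which is the closest to ours; see also Maples and Rodgers \cite{MR}. Tsang and Zhao compare higher moments of the two parts, and so must control how the zeroes cluster. We compare first moments, for which the triangle inequality treats each zero separately. The primes then contribute $\asymp\theta$ and the zeroes off the line $O(\theta^2)$. This step needs a form of Selberg's density theorem, which we prove directly.

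The paper is arranged in three further sections. Section \ref{sec:gaps} deduces Theorem \ref{thm:main} and Corollary \ref{cor:STT} from Theorem \ref{thm:first}. Section \ref{sec:density} contains the density estimate, and Section \ref{sec:first} uses it to prove Theorem \ref{thm:first}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:gaps}

In this section we take Theorem \ref{thm:first} for granted. Two ideas here are Heath-Brown's \cite[Section 9.26]{Titchmarsh}: a first absolute moment detects intervals without zeroes, and large gaps force small ones.

\begin{remark}
Throughout, $T$ is large, and $o(1)$ refers to $T\to\infty$ with $\theta$ and $\varepsilon$ fixed. We write $y_+\de\max\{y,0\}$, and $m(\cdot)$ for Lebesgue measure.
\end{remark}

Put $\delta_n\de(\gamma_{n+1}-\gamma_n)/h$. By \eqref{eq:N}, each of $hN$, $\gamma_N$ and $\gamma_{N+1}$ is asymptotic to $T$. Hence
\begin{equation}\label{eq:mean}
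\int_\R\nu(t)\dif t=hN\sim T,\qquad \frac1N\sum_{n\le N}\delta_n=1+o(1).
\end{equation}
For $\alpha>0$ define
\[
G(\alpha)\de\frac1N\sum_{n\le N}(\delta_n-\alpha)_+,\quad
I_\alpha\de\left\{t\in[0,T]\colon|t-\gamma_n|>\frac{\alpha h}{2}\text{ for all }n\le N\right\}.
\]
For $n<N$, the part of $I_\alpha$ in $[\gamma_n,\gamma_{n+1}]$ has measure $h(\delta_n-\alpha)_+$. Therefore
\begin{equation}\label{eq:measure}
m(I_\alpha)/T=G(\alpha)+o(1).
\end{equation}

\subsection{Proof of the bound for large gaps}

Let $\chi$ be the indicator function of $[0,T]$. Since $\nu$ takes nonnegative integer values, $\nu-\chi$ equals $-1$ on $I_1$ and is nonnegative elsewhere. So, by \eqref{eq:mean} and \eqref{eq:measure},
\[
\frac1T\int_\R|\nu-\chi|\dif t=\frac{hN-T+2m(I_1)}{T}=2G(1)+o(1).
\]
Convolution with $K$ does not increase the $L^1(\R)$ norm, and
\[
\|K*\chi-1\|=\frac1T\int_\R K(u)\min\{|u|,T\}\dif u=o(1).
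\]
Thus $\|Y-1\|\le2G(1)+o(1)$. The lower bound in Theorem \ref{thm:first}, with $\theta=1/60$, gives
\begin{equation}\label{eq:excess}
G(1)\ge c-o(1).
\end{equation}

Now take instead $\theta\de(c-\varepsilon)/3$, and let $A\de\theta^{-2}$. If $t\in I_{1+A}$, then $\nu(t-u)=0$ whenever $|u|\le Ah/2$. As $K(u)\le2/(\pi\Delta u^2)$ and $\Delta h=2\pi\theta$, we get
\[
\int_{I_{1+A}}Y(t)\dif t\le hN\int_{|u|>Ah/2}K(u)\dif u\le\frac{8hN}{\pi\Delta Ah}=\frac{4\theta}{\pi^2}hN.
\]
Integrate $1\le|Y-1|+Y$ over $I_{1+A}$. By \eqref{eq:measure} and the upper bound in Theorem \ref{thm:first},
\begin{equation}\label{eq:tail}
G(1+A)\le\theta+4\theta/\pi^2+o(1)\le2\theta.
\end{equation}
For every $\delta\ge0$ we have
\[
(\delta-1)_+\le\varepsilon+A\cdot\mathbf{1}_{\delta>1+\varepsilon}+(\delta-1-A)_+.
\]
Averaging over $\delta_1,\dots,\delta_N$ and inserting \eqref{eq:excess} and \eqref{eq:tail}, we obtain
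\[
c-o(1)\le\varepsilon+A\bigl(1-D(1+\varepsilon,T)\bigr)+2\theta.
\]
Since $c-\varepsilon=3\theta$, it follows that $D^+(1+\varepsilon)\le1-\theta^3$, as required.

\subsection{Proof of the bound for small gaps}

By \eqref{eq:mean}, the average of $(1-\delta_n)_+$ over $n\le N$ is $G(1)+o(1)$. Also $(1-\delta)_+\le\varepsilon+\mathbf{1}_{\delta\le1-\varepsilon}$ for $\delta\ge0$. Hence \eqref{eq:excess} gives $D^-(1-\varepsilon)\ge c-\varepsilon$.

Only $o(N)$ indices $n\le N$ have $\gamma_n\le T/L$, and $\log\gamma_n\sim L$ for the others. Our two bounds therefore imply $\lambda_0\ge1+\varepsilon$ and $\mu_0\le1-\varepsilon$. Letting $\varepsilon\to c$ completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:STT}}

Both $c_0$ and $c_1$ are less than $10^{-40}$, so $1+c_0<1.001$ and $1-2c_0c_1/(1-2c_1)>0.999$. Theorem \ref{thm:main} and \eqref{eq:numbers} then give the claims about $\lambda_0$, $\mu_0$ and $D^+(\lambda)$, as well as $D^-(\mu)>4\cdot10^{-5}$. By \eqref{eq:mean} and Markov's inequality we also have $D^-(\mu)\ge1-1/\mu$. Taking the mean of these two bounds, and noting that $\lambda/\mu<2$, we find
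\[
D^-(\mu)>\frac12\left(1-\frac1\mu\right)+2\cdot10^{-5}
>\frac12\left(1-\frac1\mu\right)+c_1\left(\frac\lambda\mu-1\right)=c_2.
\]
This proves the corollary. \qed

\section{An explicit zero density estimate}\label{sec:density}

We now prove an integrated form of Selberg's density theorem \cite[Theorem 1]{Selberg} with an explicit leading constant.

\begin{theorem}\label{thm:density}
Uniformly for $0<a\le1/2$,
\[
\sum_{0<\gamma\le T}\left(\beta-\frac12-a\right)_+\le\frac{T+1}{4}\log\frac{1}{1-T^{-4a/5}}+O\left(T^{4/5}L\right).
\]
\end{theorem}

The plan and the mollifier are Selberg's. For the mean square we use Atkinson's dissection \cite{Atkinson}, which Motohashi \cite{Motohashi} applied to $\zeta(s)$ times a Dirichlet polynomial. The details are short because we average against the Poisson kernel
\[
w(t)\de\frac{T}{\pi(T^2+t^2)},\qquad\text{for which}\qquad\int_\R y^{\pm\ie t}w(t)\dif t=y^{-T}\quad(y\ge1).
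\]

\begin{lemma}\label{lem:square}
Let $X\ge1$, and let $\xi_d\in[-1,1]$ for $d\le X$. Put
\[
M(s)\de\sum_{d\le X}\frac{\xi_d}{d^s},\qquad F(s)\de\zeta(s)M(s),\qquad
Q(s)\de\sum_{d,\ell\le X}\frac{\xi_d\xi_\ell}{[d,\ell]^{2s}}.
\]
Then, for $1/2<\sigma\le3/4$ and with an absolute implied constant,
\[
\int_\R|F(\sigma+\ie t)|^2w(t)\dif t\le\zeta(2\sigma)\left(Q(\sigma)+O\left(X^2/T\right)\right).
\]
\end{lemma}

\begin{proof}
Define
\[
J(z)\de\int_\R F(z+\ie t)F(z-\ie t)w(t)\dif t.
\]
Since $\zeta(s)\ll|\Im s|^{1/3}$ for $\Re s\ge1/2$ and $|\Im s|\ge1$, this is holomorphic in each of the strips $1/2<\Re z<1$ and $1<\Re z<2$. In the second strip we multiply out the Dirichlet series, and separate the pairs of equal indices from the pairs $\{n,n+r\}$. With $\varphi_z(u)\de u^{T-z}(1+u)^{-T-z}$, this gives
\[
J(z)=\zeta(2z)Q(z)+2\sum_{d,\ell\le X}\xi_d\xi_\ell\sum_{r\ge1}r^{-2z}
\sum_{\substack{n\ge1\\ d\mid n,\ \ell\mid n+r}}\varphi_z\left(\frac nr\right).
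\]
The inner sum is empty unless $(d,\ell)\mid r$, in which case $n$ runs over one residue class modulo $[d,\ell]$. It is then a Riemann sum, and differs from $rB(z)/[d,\ell]$ by at most $V(z)$, where
\[
B(z)\de\int_0^\infty\varphi_z(u)\dif u,\qquad V(z)\de\int_0^\infty|\varphi_z'(u)|\dif u.
\]
This comparison holds throughout $1/2<\Re z<2$. In that strip the inner sum and $B$ are holomorphic, and $V$ is locally bounded. Summing over $r$, we find for $1<\Re z<2$ that
\begin{equation}\label{eq:dissection}
J(z)=\zeta(2z)Q(z)+2B(z)\zeta(2z-1)\sum_{d,\ell\le X}\frac{\xi_d\xi_\ell}{d\ell}(d,\ell)^{2-2z}+E(z),
\end{equation}
where $E$ is holomorphic in $1/2<\Re z<2$ and satisfies $|E(z)|\le2X^2\zeta(2\Re z)V(z)$ there.

We continue \eqref{eq:dissection} across $\Re z=1$ near $z=1+\ie$. The possible poles $t=\pm\ie(z-1)$ of the integrand then cross the real axis near $t=\mp1$, so we indent the path below $-1$ and above $1$. Straightening the path once $\Re z<1$ picks up two equal residue terms. Hence, for $1/2<\Re z<1$, the right-hand side of \eqref{eq:dissection} equals
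\[
J(z)+4\pi M(1)F(2z-1)w(\ie(z-1)).
\]
At $z=\sigma\in(1/2,3/4]$ the added term is $O(X^2/T)$.

Next, with $v=1/(1+u)$ we have
\[
\varphi_\sigma(u)=v^{2\sigma}(1-v)^{T-\sigma}\le ve^{-(T-1)v}\ll1/T.
\]
As $\varphi_\sigma$ rises to a single maximum and then falls, $V(\sigma)\ll1/T$. Thus $E(\sigma)\ll\zeta(2\sigma)X^2/T$.

Finally, the middle term of \eqref{eq:dissection} is nonpositive at $z=\sigma$. Indeed, $B(\sigma)>0$ and $\zeta(2\sigma-1)<0$, while M\"obius inversion gives
\[
\sum_{d,\ell\le X}\frac{\xi_d\xi_\ell}{d\ell}(d,\ell)^{2-2\sigma}
=\sum_{q\le X}\Biggl(\sum_{\substack{d\le X\\ q\mid d}}\frac{\xi_d}{d}\Biggr)^2q^{2-2\sigma}\prod_{p\mid q}\left(1-p^{2\sigma-2}\right)\ge0.
\]
Discarding this term proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}

The sum to be bounded is nonincreasing in $a$, and the claimed bound at $a=1/4$ is $O(T^{4/5}L)$. We may therefore assume $a\le1/4$. Let $\sigma\de1/2+a$, $X\de\lceil T^{2/5}\rceil$ and $H\de\sum_{n\le X}n^{-2\sigma}$.

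Take for $\xi_d$ the weights of Selberg's sieve with density $d^{-2\sigma}$, see \cite[Section 7.1]{FI}. These are real, with $\xi_1=1$, $|\xi_d|\le1$ and
\[
\frac1{Q(\sigma)}=\sum_{\substack{q\le X\\ q\text{ squarefree}}}\ \prod_{p\mid q}\frac1{p^{2\sigma}-1}\ge H.
\]
We have $H\ll L$ and $\zeta(2\sigma)-H\le X^{-2a}/(2a)\le T^{-4a/5}\zeta(2\sigma)$. So Lemma \ref{lem:square} gives
\begin{equation}\label{eq:mollified}
J(\sigma)\le\frac{\zeta(2\sigma)}{H}\left(1+O\left(\frac{HX^2}{T}\right)\right)\le\frac{1+O(T^{-1/5}L)}{1-T^{-4a/5}}.
\end{equation}

To count zeroes we use Poisson's inequality: if $f$ is holomorphic and of polynomial growth in $\Re s\ge\sigma$, then
\[
\log|f(\sigma+T)|\le\int_\R\log|f(\sigma+\ie t)|\,w(t)\dif t.
\]
For $\Re z>\sigma$, the factor $b_z(s)\de(s-z)/(s+\bar z-2\sigma)$ has modulus $1$ on $\Re s=\sigma$. Take $f\de Fb_1/\prod_\rho b_\rho$, where $\rho$ runs over the zeroes of $\zeta(s)$ with $\beta>\sigma$ and $|\gamma|\le T$. The factor $b_1$ removes the possible pole of $F$. Both $F(\sigma+T)$ and $b_1(\sigma+T)$ are $1+O(1/T)$. By the concavity of the logarithm,
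\[
\sum_\rho\log\frac1{|b_\rho(\sigma+T)|}\le\frac12\log J(\sigma)+O(1/T).
\]
Each term on the left is at least
\[
\frac{1-|b_\rho(\sigma+T)|^2}{2}=\frac{2T(\beta-\sigma)}{(T+\beta-\sigma)^2+\gamma^2}\ge\frac{\beta-\sigma}{T+1}.
\]
Since the zeroes come in conjugate pairs, the theorem follows from \eqref{eq:mollified}. \qed

\section{The first moment of $Y-1$ and the proof of Theorem \ref{thm:first}}\label{sec:first}

Fix $0<\theta\le1/60$, let $x\de e^\Delta=T^\theta$, and set
\[
k(z)\de\int_{-h/2}^{h/2}K(z-u)\dif u,\qquad\text{so that}\qquad Y(t)=\sum_{0<\gamma\le T}k(\gamma-t).
\]
The function $k$ is even and entire of exponential type $\Delta$. On $\R$ it is nonnegative with integral $h$. With $\widehat f(u)\de\int_\R f(v)e^{-\ie uv}\dif v$, we have
\begin{equation}\label{eq:k}
\widehat k(u)=h\left(1-\frac{|u|}{\Delta}\right)_+\frac{\sin(hu/2)}{hu/2},\qquad
k(u+\ie y)\ll\frac{x^{|y|}}{1+u^2}\qquad(u,y\in\R).
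\end{equation}
For each zero write $\eta\de\beta-1/2$. Define $a_n\de\Lambda(n)\widehat k(\log n)/(\pi\sqrt n)$ and
\[
P(t)\de\sum_{n\le x}a_n\cos(t\log n),\qquad
R(t)\de\sum_{0<\gamma\le T}\bigl(k(\gamma-t)-k(\gamma-t-\ie\eta)\bigr).
\]
We shall prove the following three lemmas.

\begin{lemma}\label{lem:explicit}
We have $\|Y-1+P-R\|=o(1)$.
\end{lemma}

\begin{lemma}\label{lem:primes}
For large $T$ we have $0.235\,\theta\le\|P\|\le0.41\,\theta$.
\end{lemma}

\begin{lemma}\label{lem:off}
For large $T$ we have $\|R\|\le6.5\,\theta^2$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:first}}

Since $6.5\,\theta^2<0.109\,\theta$, the lemmas give
\[
0.126\,\theta-o(1)\le\|Y-1\|\le0.519\,\theta+o(1),
\]
and the theorem follows. \qed

\subsection{Proof of Lemma \ref{lem:explicit}}

We use the Guinand--Weil explicit formula, see \cite[Lemma 1]{GG}. If $f$ is real on $\R$, and is holomorphic and $O((1+|z|)^{-2})$ in $|\Im z|\le1$, then
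\begin{multline*}
\sum_\rho f(\gamma-\ie\eta)=f\left(\frac\ie2\right)+f\left(-\frac\ie2\right)
+\frac1{2\pi}\int_\R f(v)\left(\Re\frac{\Gamma'}{\Gamma}\left(\frac14+\frac{\ie v}2\right)-\log\pi\right)\dif v\\
-\frac1{2\pi}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\left(\widehat f(\log n)+\widehat f(-\log n)\right).
\end{multline*}
Take $f(z)=k(z-t)$ with $0\le t\le T$. The last term is $-P(t)$, and the zeroes with $0<\gamma\le T$ contribute $Y(t)-R(t)$. By \eqref{eq:N} and \eqref{eq:k}, the other zeroes and the terms $f(\pm\ie/2)$ have total norm $O(x^{1/2}L^2/T)=o(1)$.

By Stirling's formula, the bracket in the integral is $\log(t+2)+O(\log(|v-t|+2))$. Also $\int_\R k(u)\log(|u|+2)\dif u\ll h$, because $K$ has integral $1$ and $K(u)\le u^{-2}$. The integral term is thus $L^{-1}\log(t+2)+O(1/L)$, which differs from $1$ by $O(1/L)$ in norm. \qed

\subsection{Proof of Lemma \ref{lem:primes}}

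Write $P=P_1+P_2$, where $P_1$ is the sum over primes, and let $W\de\frac12\sum_{p\le x}a_p^2$. For $0\le u\le\Delta$ we have $hu/2\le\pi/60$, so the last factor of $\widehat k(u)$ lies in $[0.999,1]$. Mertens' estimate $\sum_{p\le y}(\log p)/p=\log y+O(1)$ and partial summation give
\[
\frac{h^2}{2\pi^2}\sum_{p\le x}\frac{\log^2p}{p}\left(1-\frac{\log p}{\Delta}\right)^2\sim\frac{h^2}{2\pi^2}\cdot\frac{\Delta^2}{12}=\frac{\theta^2}{6}.
\]
Hence $0.999\,\theta/\sqrt6-o(1)\le\sqrt W\le\theta/\sqrt6+o(1)$.

Expand $P_1^2$, $P_1^4$ and $P_2^2$ in exponentials $(n/n')^{\ie t}$ with $n,n'\le x^4$. Those with $n\ne n'$ have mean $O(x^4/T)$ on $[0,T]$. As $|a_n|\le1$, they contribute $O(x^8/T)=o(1)$ in all. By unique factorisation, the constant terms give
\[
\|P_1^2\|=W+o(1),\qquad
\|P_1^4\|=3W^2-\frac38\sum_{p\le x}a_p^4+o(1),\qquad
\|P_2^2\|=O(h^2)+o(1).
\]
In particular $\|P_2\|=o(1)$. H\"older's inequality yields
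\[
\sqrt{W/3}-o(1)\le\frac{\|P_1^2\|^{3/2}}{\|P_1^4\|^{1/2}}\le\|P_1\|\le\sqrt W+o(1).
\]
It remains to note that $0.999/\sqrt{18}>0.235$ and $1/\sqrt6<0.41$. \qed

\subsection{Proof of Lemma \ref{lem:off}}

By the functional equation, the zeroes are symmetric under $\eta\mapsto-\eta$ with $\gamma$ fixed. The odd terms therefore cancel when we expand $R$ by Taylor's theorem:
\[
R(t)=-\sum_{0<\gamma\le T}\ \sum_{j\ge1}\frac{(-1)^j\eta^{2j}}{(2j)!}k^{(2j)}(\gamma-t).
\]
Bernstein's inequality \cite[Theorem 11.3.3]{Boas} says that $\int_\R|f'|\le\Delta\int_\R|f|$ if $f$ is entire of exponential type $\Delta$ and integrable on $\R$. Thus $\int_\R|k^{(2j)}|\le h\Delta^{2j}$, and
\[
\|R\|\le\frac hT\sum_{0<\gamma\le T}\bigl(\cosh(\Delta\eta)-1\bigr)
=\frac{2h\Delta^2}{T}\int_0^{1/2}\cosh(\Delta a)\sum_{0<\gamma\le T}(\eta-a)_+\dif a.
\]
The equality uses Taylor's formula with integral remainder, and the same symmetry.

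Now insert Theorem \ref{thm:density} and expand its logarithm as $\sum_{j\ge1}T^{-4ja/5}/j$. The error term contributes $O(x^{1/2}T^{-1/5}L^2)=o(1)$, and
\[
\int_0^\infty\cosh(\Delta a)T^{-4ja/5}\dif a=\frac{5}{4jL}\left(1-\frac{25\theta^2}{16j^2}\right)^{-1}\le1.001\cdot\frac5{4jL}.
\]
Since $h\Delta^2=2\pi\theta^2L$, we conclude that
\[
\|R\|\le1.001\cdot\frac{5\pi\theta^2}{4}\sum_{j\ge1}\frac1{j^2}+o(1)=1.001\cdot\frac{5\pi^3}{24}\,\theta^2+o(1).
\]
The coefficient of $\theta^2$ is less than $6.47$, which proves the lemma. \qed

\end{document}
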